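\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\sk}{\mathsf k}
\newcommand{\dk}{\dim_{\mathsf k}}
\newcommand{\B}{\mathbb B_{\mathbb Q}}
\newcommand{\Bp}{\mathbb B_{\mathbb Q}^{\mathrm{pure}}}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title{Purity of Betti Cones over Fibre Products: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ananthnarayan, Javadekar and Kumar says that the Betti cone of a standard graded fibre product $R$ of depth one is generated by pure Betti tables exactly when $R$ is Cohen--Macaulay of minimal multiplicity. We give a short, self-contained proof. Minimal multiplicity is deduced from two cyclic modules by linear algebra in degrees at most three, without the structure theory of syzygies over fibre products and without the Koszul property. The argument applies to every standard graded algebra that has a nonzero linear socle element modulo a linear regular element.
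\end{abstract}

\maketitle

\section{Introduction}

The Betti tables of the finitely generated graded modules over a standard graded algebra $R$ generate a rational cone $\B(R)$, and those of the modules with a pure resolution generate a subcone $\Bp(R)$. The two cones agree when $R$ is a polynomial ring. For Cohen--Macaulay modules, the decomposition into pure tables was predicted by Boij and S\"oderberg \cite{BS08} and established by Eisenbud and Schreyer \cite{ES09}. It was extended to all modules in \cite{BS12}.

The same equality was later found for quadric hypersurfaces in two variables \cite{BBEG12}, for three non-collinear points in the plane \cite{GS16}, and then for all one-dimensional Cohen--Macaulay algebras of minimal multiplicity \cite{AK20}. Ananthnarayan, Javadekar and Kumar \cite[Theorems 5.8 and 5.9]{AJK24} showed that fibre products of depth one give no further examples: such a ring satisfies $\B(R)=\Bp(R)$ if and only if it is Cohen--Macaulay with Hilbert series $(1+nz)/(1-z)$. The purpose of this article is to give a simpler proof of their result, which appears below as Theorem \ref{thm:main}. In the sequel \cite{AJK26}, the same authors obtain necessary conditions for the equality over other rings, and conjecture that it always forces $R$ to be Cohen--Macaulay and level.

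The proof in \cite{AJK24} controls entire infinite resolutions. It refines the Dress--Kr\"amer splitting of second syzygies \cite{DS75}, and compares resolutions over $R$ with resolutions over the two factors. This shows that the second syzygy of a pure module has a linear resolution, and that equality of the cones makes $R$ Koszul. A lemma from \cite{AK20} then identifies the whole linear strand of a test module, and the result follows by examining the pole of a Hilbert series.

We use none of these steps. All we need from the fibre product is a linear regular element $\ell$ and a linear form $x\notin\sk\ell$ with $x\m\subset\langle\ell\rangle$. Write $h_i=\dk R_i$. A single linear functional, involving only $\beta_{2,2}$ and $\beta_{3,3}$, shows that a pure decomposition of $R/(\langle\ell,x\rangle+\m^2)$ forces $h_2^2=h_1h_3$. Given this relation, a pure decomposition of $R/(\langle\ell\rangle+\m^2)$ yields a matrix factorization of $\ell^2$ by matrices whose sides are in the ratio $h_1:h_2$. Such matrices are square, so $h_1=h_2$, which is minimal multiplicity (see Theorem \ref{thm:necessary}).

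The first of these test modules, and the use of Hilbert functions to bound its pure components, are taken from the proof of \cite[Theorem 5.8]{AJK24}. A module resembling the second, with a socle element in place of $\ell$, is used for rings of depth zero in \cite[Theorem 4.3]{AJK26}. Matrix factorizations are due to Eisenbud \cite{Ei80}. The new ingredient is the route through the relation $h_2^2=h_1h_3$. The converse implication, which \cite{AJK24} quotes from \cite{AK20}, is also proved here, so that no result of these papers is assumed.

Section 2 fixes notation. Section 3 shows that purity forces minimal multiplicity, and Section 4 proves the converse. In Section 5, both are applied to fibre products.

\section{Preliminaries}

This section recalls the definitions and the few standard facts that we use.

\subsection*{Notation} The field $\sk$ is infinite, $R=\bigoplus_{i\ge0}R_i$ is a standard graded $\sk$-algebra with homogeneous maximal ideal $\m$, and $h_i=\dk R_i$. The Hilbert series of $R$ is $H_R(z)=\sum_i h_iz^i$. All modules are graded and finitely generated. Since $\sk$ is infinite, $R$ has a linear regular element whenever $\depth(R)\geq1$.

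\subsection{Graded Resolutions}
Let $F_\bullet$ be a minimal graded free resolution of a module $M$, and write $F_i=\bigoplus_jR(-j)^{\beta_{i,j}(M)}$.
\begin{enumerate}[{\rm a)}]
\item The \emph{Betti table} $\beta(M)$ is the array whose $j^{th}$ row is $(\beta_{0,j},\beta_{1,j+1},\beta_{2,j+2},\ldots)$. The module $M$ is \emph{pure} if each $F_i$ is generated in at most one degree.

\item For $i\ge1$, the \emph{syzygy module} $\Omega_i(M)$ is the image of $F_i$ in $F_{i-1}$. Minimality means that $\Omega_i(M)\subset\m F_{i-1}$. Hence, if $M$ is generated in degree zero, then $F_i$ and $\Omega_i(M)$ vanish in degrees below $i$, and $\beta_{i,i}(M)=\dk\Omega_i(M)_i$.

\item The Hilbert function depends linearly on the Betti table, since exactness in degree $d$ gives
\begin{equation}\label{eq:hilbert}
\dk M_d=\sum_{i,j}(-1)^i\beta_{i,j}(M)\,h_{d-j}.
\end{equation}
\end{enumerate}

\subsection{Betti Cones}
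\begin{enumerate}[{\rm a)}]
\item The cone $\B(R)$ consists of the finite $\mathbb Q_{\ge0}$-linear combinations of Betti tables. Allowing only pure modules gives $\Bp(R)$.

\item Thus $\beta(M)\in\Bp(R)$ means that $\beta(M)=\sum_Nc_N\beta(N)$ for finitely many nonzero pure modules $N$ and rational numbers $c_N>0$. We call this a \emph{pure decomposition} of $M$, and the modules $N$ its \emph{components}.

\item A nonzero table spans an \emph{extremal ray} if, whenever it is written as a positive combination of Betti tables, all of them are multiples of it.
\end{enumerate}

\subsection{Fibre Products}
Let $S\neq\sk$ and $T\neq\sk$ be standard graded $\sk$-algebras. Their \emph{fibre product} $R=S\times_\sk T$ is the subring of $S\times T$ formed by the pairs with equal constant terms. It is standard graded, with $\m=\m_S\oplus\m_T$ and $\m_S\m_T=0$. The exact sequence $0\to R\to S\times T\to\sk\to0$ shows that $\depth(R)=1$ precisely when both $S$ and $T$ have positive depth.

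\section{Purity and Minimal Multiplicity}

Here we prove the main implication. Call a module $M$ \emph{short} if it is generated in degree zero and $M_2=0$, so that $M_d=0$ for all $d\geq2$. For any module $M$ generated in degree zero, set
\[
\lambda(M)=h_1\dk\bigl(R_1\cdot\Omega_2(M)_2\bigr)-h_2\dk\Omega_2(M)_2 .
\]
We first record three dimension counts, valid over every $R$.

\begin{lemma}\label{lem:counts}\hfill
\begin{enumerate}[{\rm a)}]
\item The components of a pure decomposition of a short module are short.
\item If $M$ is generated in degree zero, then $\lambda(M)=(h_1^2-h_2)\beta_{2,2}(M)-h_1\beta_{3,3}(M)$. In particular, $\lambda$ is linear in the Betti table.
\item Let $N$ be short and pure, with $a=\beta_{0,0}(N)$ and $b=\beta_{1,1}(N)\neq0$, and let $U=\Omega_2(N)$. Then
\[
\dk U_2=bh_1-ah_2\qquad\text{and}\qquad h_1\dk U_3-h_2\dk U_2=a(h_2^2-h_1h_3).
\]
\end{enumerate}
\end{lemma}

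\begin{proof}
a) The numbers $\beta_{0,j}(M)$ for $j\ne0$ and $\dk M_2$ are non-negative and, by \eqref{eq:hilbert}, linear in the Betti table. If they vanish for $M$, they vanish for each component.

b) The space $(\m F_2)_3$ has dimension $h_1\beta_{2,2}(M)$. It maps onto $R_1\cdot\Omega_2(M)_2$ with kernel $\Omega_3(M)_3$. Hence $\dk(R_1\cdot\Omega_2(M)_2)=h_1\beta_{2,2}(M)-\beta_{3,3}(M)$, and the formula follows.

c) Purity gives an exact sequence $0\to U\to R(-1)^b\to R^a\to N\to0$. As $N_2=N_3=0$, we get $\dk U_2=bh_1-ah_2$ and $\dk U_3=bh_2-ah_3$. Now eliminate $b$.
\end{proof}

\begin{thm}\label{thm:necessary}
Let $\ell\in R_1$ be a regular element, and let $x\in R_1\setminus\sk\ell$ satisfy $x\m\subset\langle\ell\rangle$. Suppose that
\[
M=R/(\langle\ell,x\rangle+\m^2)\qquad\text{and}\qquad M'=R/(\langle\ell\rangle+\m^2)
\]
have pure decompositions. Then $R$ is Cohen--Macaulay and $H_R(z)=(1+nz)/(1-z)$, where $n=h_1-1$.
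\end{thm}

\begin{proof}
Both modules are short, and by Lemma \ref{lem:counts}(a), so are their components. Each defining ideal is minimally generated by the displayed linear forms and some quadrics. By minimality, a syzygy of degree two on these generators involves only the linear forms.

\emph{Step 1: $h_2^2=h_1h_3$.}
Let $Z=\{(f,g)\in R(-1)^2\mid f\ell+gx=0\}$, so that $\Omega_2(M)_2=Z_2$. Since $\ell$ is regular and $\langle\ell\rangle:x=\m$, the map $(f,g)\mapsto g$ is an isomorphism $Z\to\m(-1)$. Thus $\dk Z_2=h_1$ and $\dk (R_1\cdot Z_2)=h_2$, which gives
\[
\beta_{2,2}(M)\neq0\qquad\text{and}\qquad\lambda(M)=0 .
\]
Let $N$ be a component of $M$. If $\beta_{2,2}(N)=0$, then $\lambda(N)=0$ by the definition of $\lambda$. If $\beta_{2,2}(N)\ne0$, then $\beta_{1,1}(N)\neq0$ by minimality, and $\Omega_2(N)_3=R_1\cdot\Omega_2(N)_2$ by purity. In this case, Lemma \ref{lem:counts}(c) reads
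\[
\lambda(N)=\beta_{0,0}(N)\,(h_2^2-h_1h_3).
\]
The second case occurs for some $N$, because $\beta_{2,2}(M)\ne0$. By linearity, $0=\lambda(M)$ is a positive multiple of $h_2^2-h_1h_3$.

\emph{Step 2: $h_1=h_2$.}
Since $\ell$ is regular, $\beta_{1,1}(M')=1$ and $\beta_{2,2}(M')=0$. So $M'$ has a component $N$ with $\beta_{1,1}(N)\neq0$ and $\beta_{2,2}(N)=0$. Let $\phi:R(-1)^b\to R^a$ be its minimal presentation matrix, and $U=\ker(\phi)$. Then $U_2=0$, so Lemma \ref{lem:counts}(c) and Step 1 give
\[
bh_1=ah_2\qquad\text{and}\qquad U_3=0 .
\]
As $N_2=0$, there is a $b\times a$ matrix $\psi$ of linear forms with $\phi\psi=\ell^2I_a$. The columns of $\psi\phi-\ell^2I_b$ are vectors of quadrics killed by $\phi$, so they lie in $U_3=0$. Hence $\psi\phi=\ell^2I_b$ as well. Thus $\phi$ is invertible over the nonzero ring $R[1/\ell]$, which forces $a=b$, and therefore $h_1=h_2$.

It follows that $R_2=\ell R_1$, so $R/\langle\ell\rangle$ has Hilbert series $1+nz$. Since $\ell$ is regular, $R$ is Cohen--Macaulay of dimension one with $H_R(z)=(1+nz)/(1-z)$.
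\end{proof}

\section{Betti Cones in Minimal Multiplicity}

We turn to the converse, which is due to Ananthnarayan and Kumar \cite[Theorem 4.3]{AK20}. As in \cite{BBEG12} and \cite{GS16}, the plan is to find inequalities that all Betti tables satisfy and then to decompose greedily. For $n=2$, the inequalities below are those of \cite{GS16}. Here the main one is read off from the inclusion $\m\,\Omega_1(M)\subset\m^2F_0$.

\begin{prop}\label{prop:sufficient}
Let $R$ be Cohen--Macaulay with $H_R(z)=(1+nz)/(1-z)$ and $n\geq1$, and let $\ell$ be a linear regular element. Then $\B(R)=\Bp(R)$. The extremal rays are exactly those spanned by the Betti tables of the shifts of $R$, $R/\langle\ell^s\rangle$ and $R/\m^s$, for $s\geq1$.
\end{prop}

\begin{proof}
Put $e=n+1$. For $i\ge1$ we have $h_i=e$, and hence $R_{i+1}=\ell R_i$. Thus $\m^s=\ell^{s-1}\m\simeq\m(1-s)$. For $i<j$, the cyclic modules
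\[
P_{ij}=(R/\langle\ell^{j-i}\rangle)(-i)\qquad\text{and}\qquad Q_{ij}=(R/\m^{j-i})(-i)
\]
therefore have first syzygies $R(-j)$ and $\m(1-j)$, respectively.

Let $W$ be a submodule of a free module. As $\ell$ is regular on $R$ and on $W$, the table $\beta(W)$ is also the Betti table of $W/\ell W$ over $R/\langle\ell\rangle$. The maximal ideal of this ring is isomorphic to $\sk(-1)^n$, so the first syzygy of $W/\ell W$ is a graded subspace of $\bigoplus_j\sk(-j-1)^{n\beta_{0,j}(W)}$. Consequently, every row of $\beta(W)$ has the form
\[
(u,v,nv,n^2v,\ldots)\qquad\text{with }0\le v\le nu .
\]
The tables of $R(-j)$ and $\m(1-j)$ are concentrated in row $j$, where they equal $(1,0,0,\ldots)$ and $e(1,n,n^2,\ldots)$, the latter because $\m/\ell\m\simeq\sk(-1)^e$. Hence $P_{ij}$ and $Q_{ij}$ are pure, and there is a finite expression
\begin{equation}\label{eq:rows}
\beta(W)=\sum_j\bigl(p_j\,\beta(R(-j))+q_j\,\beta(\m(1-j))\bigr),\qquad p_j,q_j\in\mathbb Q_{\ge0}.
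\end{equation}

Now let $M$ be any module, and take $W=\Omega_1(M)\subset\m F_0$. By \eqref{eq:hilbert}, the number $\dk(\m W)_{d+1}=\dk W_{d+1}-\beta_{0,d+1}(W)$ is linear in $\beta(W)$. For both $R(-j)$ and $\m(1-j)$, it equals $e$ if $j\le d$ and $0$ otherwise. So the inclusion $\m W\subset\m^2F_0$ in degree $d+1$ gives, after division by $e$,
\begin{equation}\label{eq:supply}
\sum_{j\le d}(p_j+q_j)\le\sum_{i<d}\beta_{0,i}(M)\qquad\text{for all }d\in\mathbb Z .
\end{equation}
Taking $j$ in increasing order, we can thus write $p_j=\sum_{i<j}p_{ij}$ and $q_j=\sum_{i<j}q_{ij}$, with non-negative rational terms, so that each $r_i=\beta_{0,i}(M)-\sum_{j>i}(p_{ij}+q_{ij})$ is non-negative. Indeed, when $j=d$ is reached, \eqref{eq:supply} says that at least $p_d+q_d$ of the total $\sum_{i<d}\beta_{0,i}(M)$ is still unused. Then
\[
\beta(M)=\sum_ir_i\,\beta(R(-i))+\sum_{i<j}\bigl(p_{ij}\,\beta(P_{ij})+q_{ij}\,\beta(Q_{ij})\bigr).
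\]
This holds in column zero by the definition of $r_i$, and in the other columns by \eqref{eq:rows}. So $\B(R)=\Bp(R)$, and every extremal ray is on our list.

Conversely, write the table of $R(-i)$, $P_{ij}$ or $Q_{ij}$ as a positive combination of Betti tables, and expand each of these in the listed ones. Columns zero and one show that only $R(-i)$, $P_{ij}$ and $Q_{ij}$ can occur. Their projective dimensions are $0$, $1$ and $\infty$, so their tables are linearly independent. Hence only the given table occurs, and it spans an extremal ray.
\end{proof}

\section{Application to Fibre Products}

It remains to find the element $x$ of Theorem \ref{thm:necessary} in a fibre product. This gives \cite[Theorems 5.8 and 5.9]{AJK24}.

\begin{thm}\label{thm:main}
Let $R=S\times_\sk T$, where $S$ and $T$ are standard graded $\sk$-algebras other than $\sk$. Assume that $\depth(R)=1$, that is, $S$ and $T$ have positive depth. Then the two conditions below are equivalent.
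\begin{enumerate}[{\rm i)}]
\item $\B(R)=\Bp(R)$.
\item $R$ is Cohen--Macaulay, with $H_R(z)=(1+nz)/(1-z)$ for some integer $n$.
\end{enumerate}
When they hold, the extremal rays of $\B(R)$ are those listed in Proposition \ref{prop:sufficient}.
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Choose a linear regular element $\ell=x+y$, with $x\in\m_S$ and $y\in\m_T$. Since $x\m_T=0=y\m_S$, neither $x$ nor $y$ is regular. Hence both are nonzero, and $x\notin\sk\ell$. Moreover, $x\m=x\m_S=\ell\m_S\subset\langle\ell\rangle$. Now apply Theorem \ref{thm:necessary}.

(ii) $\Rightarrow$ (i): We have $n=h_1-1\geq1$. So Proposition \ref{prop:sufficient} gives both (i) and the last assertion.
\end{proof}

When the two cones differ, the proof of Theorem \ref{thm:necessary} names a table outside $\Bp(R)$. It is $\beta(M)$ if $h_2^2\neq h_1h_3$, and $\beta(M')$ otherwise. Both cases occur.

\begin{example}\hfill
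\begin{enumerate}[{\rm a)}]
\item For $R=\sk[X_1,X_2]\times_\sk\sk[Y_1,Y_2]$, we have $(h_1,h_2,h_3)=(4,6,8)$. By Step 1, $\beta(M)\notin\Bp(R)$.

\item Let $S=\sk[X_1,X_2,X_3]$, $T=\sk[Y_1,\ldots,Y_6]/\langle Y_iY_j\mid i\neq j\rangle$ and $R=S\times_\sk T$. Then $(h_1,h_2,h_3)=(9,12,16)$, so $h_2^2=h_1h_3$ while $h_1\neq h_2$. By Step 2, $\beta(M')\notin\Bp(R)$.
\end{enumerate}
\end{example}

\begin{rmk}
Theorem \ref{thm:necessary} also covers rings that are not fibre products. For instance, the polynomials in $\mathbb C[X,Y]$ with real constant term form a two-dimensional standard graded domain $R$ over $\mathbb R$. Taking $\ell=X$ and $x=\sqrt{-1}\,X$ shows that $\B(R)\ne\Bp(R)$.

In general, the theorem confirms the conjecture of \cite{AJK26} mentioned in the introduction whenever $R/\langle\ell\rangle$ has a nonzero socle element of degree one. What remains of that conjecture in depth one can be phrased as follows.
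\end{rmk}

\begin{question}
Let $\ell$ be a linear regular element such that $R/\langle\ell\rangle$ has a nonzero socle element of degree $s\geq2$. Does $\B(R)=\Bp(R)$ force $\m^{s+1}=\ell\m^s$?
\end{question}

\end{document}
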